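\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\widehat{\mathbb{Z}}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\ks}{\operatorname{ks}}
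\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\adj}{\operatorname{adj}}

\title{Simply slicing arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when a knot in the boundary of a punctured simply-connected $4$-manifold bounds a locally flat surface that has prescribed genus, represents a prescribed nonzero homology class, and has a complement with abelian fundamental group. The answer was previously known when the relevant branched cover of the knot is an integral homology sphere. In general, the Arf invariant and the Levine-Tristram signatures must be supplemented by the nullities, by the number of generators of the homology of the branched cover, and by a discriminant.
\end{abstract}

\maketitle

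\section{Introduction}

Let $N$ be a simply-connected $4$-manifold with boundary $S^3$ and let $K\subset S^3$ be a knot. A locally flat surface $F\subset N$ with boundary $K$ is \emph{simple} if $\pi_1(N\setminus F)$ is abelian. This group is then $\Z$ if $F$ is nullhomologous, and $\Z_d$ if $F$ represents a nonzero class $x\in H_2(N,\partial N)$ of divisibility $d$. Nullhomologous simple surfaces are the subject of~\cite{CPP}. This article decides which knots bound a simple surface of a given genus in a given nonzero class.

For closed surfaces, the corresponding problem was solved by Lee and Wilczy\'nski~\cite{LW90,LW93,LW97}. Conway, Orson and Pencovitch~\cite[Theorem~1.1]{COP} solved it for discs, provided the $d$-fold branched cover of $K$ satisfies $H_1(\Sigma_d(K))=0$. Pencovitch~\cite[Theorem~1.1]{Pen} recently treated positive genus under the same hypothesis. The hypothesis is restrictive: for $d$ even, it excludes every knot whose determinant is not one. It is also known not to be necessary~\cite[Remark~1.8]{COP}. Its role is to make the intersection form of the branched cover of $N$ nonsingular, as the splitting theorem of Lee and Wilczy\'nski requires.

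Our main result (Theorem~\ref{thm:Main}) gives necessary and sufficient conditions with no hypothesis on the knot, the genus, the divisibility or the intersection form of $N$. The conditions depend on $K$ only through a Seifert matrix. They determine the simple genus and the simple stabilising number of every knot (Corollary~\ref{cor:Genus}), and often the minimal genus among all locally flat surfaces (Corollaries~\ref{cor:NonSimple} and~\ref{cor:LargeDegree}).

\subsection{Simple slice surfaces}

Set $\Lambda:=\Z[\Z_d]=\Z[t]/(t^d-1)$, with involution $\ol t=t^{-1}$, and set $\omega:=e^{2\pi i/d}$. Let $V$ be a Seifert matrix for $K$ of size $2h$, and write
\[W(t):=(1-t)V+(1-t^{-1})V^T.\]
For $\xi\in S^1\setminus\{1\}$, the signature and nullity of $W(\xi)$ are the Levine-Tristram signature $\sigma_K(\xi)$ and nullity $\eta_K(\xi)$. We need two further invariants.

\begin{definition}\label{def:Discriminant}
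Let $r=r_d(K)$ be the minimal number of generators of $H_1(\Sigma_d(K))$ as a $\Lambda$-module. If $r\geq1$, let $\Omega=\Omega_d(K)$ be the quotient of $\Lambda$ by the minors of size $2h-r+1$ of $tV-V^T$. Over $\Omega$, the matrix $W(t)$ is congruent to $W'\oplus 0$ with $W'$ invertible of size $2h-r$; see Section~\ref{sec:Discriminant}. The \emph{discriminant} of $K$ is
\[\delta_d(K):=(-1)^h\det(W')\ \in\ \Omega^\times/\{u\ol u\mid u\in\Omega^\times\}.\]
If $\Omega$ is the zero ring, this group is trivial.
\end{definition}

We identify $H_2(N,\partial N)$ with $H_2(N)$, write $\ks(N)$ for the Kirby-Siebenmann invariant, and set $b_2^-(N):=\frac12(b_2(N)-\sigma(N))$.

\begin{theorem}\label{thm:Main}
Let $N$ be a simply-connected $4$-manifold with boundary $S^3$, let $x\in H_2(N,\partial N)$ be nonzero of divisibility $d$, and let $K\subset S^3$ be any knot. Given $g\geq0$, set $n:=b_2(N)+2g$. The following are equivalent:
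\begin{itemize}
\item The knot $K$ bounds a simple genus $g$ surface in $N$ representing $x$.
\item The following four conditions hold.
\begin{enumerate}
\item\label{item:Arf} If $g=0$ and $x$ is characteristic, then
\[\Arf(K)+\ks(N)+\tfrac18(\sigma(N)-x\cdot x)\equiv0\mod 2.\]
\item\label{item:Sign} For $0<j<d$,
\[n\geq\Big|\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K(\omega^j)\Big|+\eta_K(\omega^j).\]
\item\label{item:Gen} $n\geq r_d(K)$.
\item\label{item:Disc} If $n=r_d(K)$, then $\delta_d(K)=(-1)^{b_2^-(N)+g}\,t^{(d-1)(x\cdot x)/(2d)}$.
\end{enumerate}
\end{itemize}
\end{theorem}

Here $n\geq1$ because $x\neq0$, and the exponent of $t$ is an integer because $d^2$ divides $x\cdot x$.

\begin{remark}
If $H_1(\Sigma_d(K))=0$, then $r_d(K)$ and the nullities vanish, so that \eqref{item:Gen} and \eqref{item:Disc} hold automatically. Theorem~\ref{thm:Main} then reduces to~\cite[Theorem~1.1]{COP} for $g=0$ and to~\cite[Theorem~1.1]{Pen} for $g>0$. Section~\ref{sub:Examples} shows that in general neither \eqref{item:Gen} nor \eqref{item:Disc} can be omitted.
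\end{remark}

Condition \eqref{item:Disc} usually takes an elementary form. For an odd prime $p$, let $D_p\in\F_p^\times$ be the determinant of the nondegenerate part of $V+V^T$ modulo $p$, which is defined up to squares.

\begin{proposition}\label{prop:Legendre}
Suppose that $n=r_d(K)$ and that $\eta_K(\omega^j)<n$ for $0<j<d$.
\begin{itemize}
\item For $d$ odd, condition \eqref{item:Disc} always holds.
\item For $d$ even, condition \eqref{item:Disc} holds if and only if
\[(-1)^{h+g+b_2^-(N)+(x\cdot x)/(2d)}\,2^nD_p\]
is a square in $\F_p$ for every odd prime $p$ with $\dim H_1(\Sigma_2(K);\F_p)=n$.
\end{itemize}
\end{proposition}

The nullities $\eta_K(\omega^j)$ all vanish if $\Sigma_d(K)$ is a rational homology sphere, for instance if $d$ is a prime power. We spell out two cases.

\subsubsection*{The case of odd $d$}
Theorem~\ref{thm:Main} and Proposition~\ref{prop:Legendre} immediately give the following.

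\begin{corollary}\label{cor:Odd}
Suppose that $d$ is an odd prime power or, more generally, that $d$ is odd and $H_1(\Sigma_d(K))$ is finite. Then $K$ bounds a simple genus $g$ surface representing $x$ if and only if \eqref{item:Arf} holds and
\[b_2(N)+2g\geq\max\Big\{r_d(K),\ \max_{0<j<d}\Big|\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K(\omega^j)\Big|\Big\}.\]
\end{corollary}

For odd prime powers $d$, the criteria of~\cite{COP,Pen} therefore hold unchanged for every knot with cyclic Alexander module. This includes all torus knots and all $2$-bridge knots.

\subsubsection*{The case $d=2$}
Write $(\C P^2)^\circ$ for punctured $\C P^2$ and $\sigma(K):=\sigma_K(-1)$. Normalise the Alexander polynomial as $\Delta_K(t)=t^{-h}\det(tV-V^T)$. We take the linking form of $\Sigma_2(K)$ to be $\ell(v,w)=v^TB^{-1}w\in\Q/\Z$ on $\coker(B)$, where $B:=V+V^T$.

\begin{corollary}\label{cor:CP2}
A knot $K$ bounds a disc in $(\C P^2)^\circ$ whose complement has fundamental group $\Z_2$ if and only if $\sigma(K)\in\{0,2\}$ and $H_1(\Sigma_2(K))$ is generated by one element $v$ with $\ell(v,v)=-2/\Delta_K(-1)$.
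\end{corollary}
\begin{proof}
Here $n=1$, and $x=\pm2$ is not characteristic. Condition \eqref{item:Sign} reads $|\sigma(K)-1|\leq1$, and \eqref{item:Gen} says that $H_1(\Sigma_2(K))$ is cyclic. If this group is trivial, we are done. If it is cyclic and nontrivial, then $\Omega=\Z/\det(B)$ with $t=-1$, and $B$ is congruent over $\Omega$ to $B'\oplus(0)$ with $B'$ invertible. As $W(-1)=2B$, condition \eqref{item:Disc} says that $\det(B')=-2(-1)^h$ up to the square of a unit. The adjugate of $B'\oplus(0)$ is $0\oplus(\det B')$. Hence, as $v$ ranges over the generators of $\coker(B)$, the element $v^T\adj(B)v\in\Omega$ ranges over $\det(B')\cdot(\Omega^\times)^2$. The result follows from $B^{-1}=\adj(B)/\det(B)$ and $\det(B)=(-1)^h\Delta_K(-1)$.
\end{proof}

This condition on $\ell$ is a signed form of Lickorish's obstruction to unknotting number one~\cite{Lic}.

\subsection{Minimal genus and stabilising numbers}

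Set $N_k:=N\#^k(S^2\times S^2)$. Following~\cite{COP,Pen}, let $g^{\operatorname{simple}}_{x,N}(K)$ be the least genus of a simple surface in $N$ with boundary $K$ representing $x$. Let $\sn^{\operatorname{simple}}_{x,N}(K)$ be the least $k$ for which $K$ bounds a simple disc in $N_k$ representing $x\oplus0$.

\begin{corollary}\label{cor:Genus}
Let $g_1$ be the least $g\geq0$ satisfying \eqref{item:Sign} and \eqref{item:Gen}. Set $g_2:=g_1$ if \eqref{item:Disc} holds for $g=g_1$, and $g_2:=g_1+1$ otherwise. If $x$ is not characteristic, or if the congruence in \eqref{item:Arf} holds, then
\[g^{\operatorname{simple}}_{x,N}(K)=\sn^{\operatorname{simple}}_{x,N}(K)=g_2.\]
In the remaining case, $g^{\operatorname{simple}}_{x,N}(K)=\max\{1,g_2\}$ and $\sn^{\operatorname{simple}}_{x,N}(K)=\infty$.
\end{corollary}
\begin{proof}
Conditions \eqref{item:Sign}--\eqref{item:Disc} hold for all $g>g_1$. They are the same for genus $k$ surfaces in $N$ as for discs in $N_k$, and the congruence in \eqref{item:Arf} is unaffected by stabilisation.
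\end{proof}

For $N=D^4$ and $x=0$, the analogous equality between genus and stabilising number is due to Feller and Lewark~\cite{FL}.

Next we consider surfaces that need not be simple. Gilmer's inequality~\cite{Gil}, as stated in~\cite[Theorem~3.6]{MMP}, says that if $K$ bounds a genus $g$ surface representing $x$ and $m$ is a prime power dividing $x$, then
\begin{equation}\label{eq:Gilmer}
b_2(N)+2g\geq\Big|\sigma(N)-\frac{2j(m-j)}{m^2}\,x\cdot x+\sigma_K(e^{2\pi ij/m})\Big|\qquad\text{for }0<j<m.
\end{equation}
Condition \eqref{item:Arf} is also necessary for arbitrary surfaces; see Theorem~\ref{thm:Stable}. We deduce the following.

\begin{corollary}\label{cor:NonSimple}
Suppose that $d$ is a prime power and $b_2(N)+2g>r_d(K)$. Then $K$ bounds a genus $g$ surface representing $x$ if and only if it bounds a simple one, if and only if \eqref{item:Arf} and \eqref{item:Sign} hold.
\end{corollary}

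Since $r_d(K)\leq2h$, this applies to every $g$ once $b_2(N)$ exceeds twice the Seifert genus of $K$.

\begin{corollary}\label{cor:LargeDegree}
For every knot $K$ and all sufficiently large $d$, the least genus of a simple surface of degree $d$ in $(\C P^2)^\circ$ with boundary $K$ is
\[\lfloor d^2/4\rfloor-1-\tfrac12\sigma(K).\]
If moreover $d$ is even or a prime power, this is the least genus among all locally flat surfaces of degree $d$ with boundary $K$.
\end{corollary}
\begin{proof}
The functions $\sigma_K$ and $\eta_K$ are bounded, and on an arc around $-1$ they equal $\sigma(K)$ and $0$. For large $d$, the right-hand side of \eqref{item:Sign} is therefore maximal at $j=\lfloor d/2\rfloor$. Its value there is $2\lfloor d^2/4\rfloor-1-\sigma(K)$, which eventually exceeds both $1$ and $2h\geq r_d(K)$. This gives the first statement. For the second, use \eqref{eq:Gilmer} with $m=2$ or $m=d$.
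\end{proof}

\subsection{Examples}\label{sub:Examples}

We first compute the entries left open in~\cite[Table~1]{Pen}.

\begin{example}
Let $q\geq5$ be an odd prime power, and consider surfaces of degree $d=q$ in $(\C P^2)^\circ$ bounded by the negative torus knot $K=T(-2,q)$. Here $r_q(K)\leq1$, and $\sigma_K(\omega^j)=2j$ for $0<j<q/2$. Condition \eqref{item:Sign} becomes $1+2g\geq|1-2j(q-1-j)|$ for these $j$. By Corollary~\ref{cor:Odd} and \eqref{eq:Gilmer}, the minimal genus is $\frac14(q-1)^2-1$, and a simple surface attains it.
\end{example}

The remaining examples illustrate conditions \eqref{item:Gen} and \eqref{item:Disc}.

\begin{example}
The connected sum $K$ of $m$ square knots is slice, so it bounds a disc of degree $2$ in $(\C P^2)^\circ$. As $H_1(\Sigma_2(K))\cong\Z_3^{2m}$, the least genus of a simple surface of degree $2$ is $m$.
\end{example}

\begin{example}
Let $K$ have Seifert matrix $\bsm2&1\\0&2\esm$, as does one chirality of $7_4$. Then $\sigma(K)=2$ and $H_1(\Sigma_2(K))\cong\Z_{15}$, so \eqref{item:Arf}--\eqref{item:Gen} hold for discs of degree $2$ in $(\C P^2)^\circ$. The generators have self-linking $4c^2/15$ with $c\in\Z$, whereas $-2/\Delta_K(-1)=2/15$. As $2$ is not a square modulo $3$, there is no simple disc of degree $2$.
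\end{example}

Without the nullity hypothesis of Proposition~\ref{prop:Legendre}, condition \eqref{item:Disc} cannot be checked one prime at a time.

\begin{example}
Let $d=58$ and $\mathcal O:=\Z[t]/(\Phi_{58})\cong\Z[\zeta_{29}]$. The field $\Q(\zeta_{29})$ has class number $8$ and its real subfield has class number $1$~\cite{Was}. This quadratic extension is ramified at $14$ real places and one finite place. Chevalley's formula~\cite[Chapter~13, Lemma~4.1]{Lang} therefore equates the number of conjugation-invariant ideal classes with the number of square classes of real units that are norms from $\Q(\zeta_{29})$. The former number is even. So there is a real unit $u\in\mathcal O$ that is a norm from $\Q(\zeta_{29})$, hence totally positive, but is not a square. Every unit of $\mathcal O$ is a real unit times a root of unity, so $u\neq v\ol v$ for all $v\in\mathcal O^\times$.

Let $V$ be a Seifert matrix for the fibre surface of $K_1:=T(2,29)$. The matrix $M:=V^{-1}V^T$ has characteristic polynomial $\Phi_{58}$ and satisfies $M^TVM=V$. Thus the integer matrix $u(M)$ has determinant $1$ and is self-adjoint with respect to $V$ and $V^T$. It follows that $Vu(M)$ is a Seifert matrix of some knot $K_u$, with associated hermitian matrix $W(t)u(M)$. The knots $K_u$ and $K_1$ both have Alexander module $\mathcal O$. They also have the same signatures, because $u(M)$ has a real self-adjoint square root. Over $\mathcal O$, the matrix $u(M)$ acts on the radical $\ker(t-M)$ of $W(t)$ as multiplication by $u$, so it has determinant $u^{-1}$ on the quotient, which has rank $27$. Consequently
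\[\delta_{58}(K_1\#-K_1)=-1\qquad\text{and}\qquad\delta_{58}(K_u\#-K_1)=-u^{-1}\neq-1,\]
where for both knots $r_{58}=2$ and $\Omega=\mathcal O$.

Now take $N=(S^2\times S^2)^\circ$, $x=(58,0)$ and $g=0$. Both knots satisfy \eqref{item:Arf}--\eqref{item:Gen}, but only the first bounds a simple disc representing $x$. As $u$ is a norm locally at every prime, the two discriminants agree over every completion $\mathcal O\otimes\Zp$.
\end{example}

\subsection*{Strategy}
The outline comes from~\cite{LW90,LW93,COP}: find the surface in some $N_k$, split off hyperbolic planes, and remove the corresponding copies of $S^2\times S^2$. We work with the surface exterior rather than the branched cover, as Conway and Galvin do for nonorientable surfaces~\cite{CG}. There are two new ingredients. One is a formula for the discriminant of the exterior (Proposition~\ref{prop:DiscriminantFormula}). The other is a splitting theorem for forms that may be singular, and even degenerate (Theorem~\ref{thm:Splitting}). Its proof uses pullback squares and local-to-global arguments, in the tradition of~\cite{LW93,HK}. For $d=2$, conditions \eqref{item:Gen} and \eqref{item:Disc} are analogous to those in Nikulin's existence theorem for even lattices~\cite[Theorem~1.10.1]{Nik}.

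\subsection*{Organisation}
Section~\ref{sec:Discriminant} justifies Definition~\ref{def:Discriminant} and proves Proposition~\ref{prop:Legendre}. Section~\ref{sec:Exterior} computes the invariants of the intersection form of a simple surface exterior. Section~\ref{sec:Splitting}, which is purely algebraic, proves the splitting theorem. Section~\ref{sec:ProofMain} deduces Theorem~\ref{thm:Main}.

\subsection*{Conventions}
Manifolds, including surfaces, are topological, compact, connected and oriented, and embeddings are locally flat. Rings are commutative with involution, and modules are finitely generated. We write $\Zp$ for the $p$-adic integers, $\Phi_m$ for the $m$th cyclotomic polynomial, and $\Jac(R)$ for the Jacobson radical of $R$. A \emph{form} is a possibly degenerate hermitian form on a free module, linear in the first variable. Over a field, its \emph{rank} is the rank of a Gram matrix. For $d=1$, conditions \eqref{item:Sign}--\eqref{item:Disc} are vacuous and Theorem~\ref{thm:Main} is contained in~\cite{COP,Pen}, so we assume that $d\geq2$.

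\section{The discriminant}\label{sec:Discriminant}

This section collects some algebraic preliminaries and applies them to $\delta_d(K)$.

\subsection{Inverting $1-t$}

Set $\Gamma:=\Lambda[(1-t)^{-1}]$. This ring embeds in $\prod_{1<m\mid d}\Q(\zeta_m)$, so an element of $\Gamma$ is determined by its values at $t=\omega^j$ for $0<j<d$. The element $z:=(1-t)^{-1}$ satisfies
\begin{equation}\label{eq:z}
z+\ol z=1.
\end{equation}
If $R$ is $\Gamma$ or a quotient of $\Gamma$, then stably free $R$-modules are free. Indeed, $R$ is noetherian of dimension at most one, so a projective module of constant positive rank is the sum of a free module and its top exterior power.

\begin{lemma}\label{lem:Radical}
Let $R$ be a quotient of $\Gamma$ and let $\lambda$ be a form on $R^m$ whose adjoint has cokernel $R^n$. Then $\lambda$ is the orthogonal sum of a nonsingular form $U$ on $R^{m-n}$ and the zero form on $R^n$. The form $U$ is unique up to isometry.
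\end{lemma}
\begin{proof}
The image of the adjoint is stably free of rank $m-n$. Its kernel, the radical of $\lambda$, is therefore a stably free summand of rank $n$. Both modules are free, so $\lambda\cong U\oplus0$. Now $\coker(U)\oplus R^n\cong R^n$ forces $\coker(U)=0$. Finally, $U$ is isometric to the quotient of $\lambda$ by its radical.
\end{proof}

Set $A:=H_1(\Sigma_d(K))$. This is the Alexander module modulo $t^d-1$, so it is presented over $\Lambda$ by $tV-V^T$. Over $\Gamma$ it is also presented by $W(t)=(t^{-1}-1)(tV-V^T)$. Recall that the Fitting ideal $\Fitt_i(A)$ is generated by the minors of size $m-i$ of any presentation matrix with $m$ generators. It is the unit ideal for $i\geq r:=r_d(K)$. These ideals are invariant under the involution, because $\ol{tV-V^T}=-t^{-1}(tV-V^T)^T$.

If $r\geq1$, then $\Omega=\Lambda/\Fitt_{r-1}(A)$. As $\Delta_K$ vanishes in $\Omega$ and $\Delta_K(1)=1$, the element $1-t$ is a unit of $\Omega$. Moreover, $\Fitt_{r-1}(A)$ is generated by the entries of a presentation matrix with $r$ generators. Thus
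\begin{equation}\label{eq:Omega}
\Omega=\Gamma/\Fitt_{r-1}(A)\Gamma\qquad\text{and}\qquad A\otimes_\Lambda\Omega\cong\Omega^r.
\end{equation}
Lemma~\ref{lem:Radical} now provides the matrix $W'$ of Definition~\ref{def:Discriminant}, uniquely up to congruence. Independence of the Seifert surface is noted in Remark~\ref{rem:Independence}.

\subsection{Evaluating the discriminant}

Suppose that $R$ is a finite product of local rings. Examples are finite rings and $\Zp$-algebras that are finitely generated as modules. Then $R$ is a product of \emph{blocks}: invariant factors that are either local, or a product of two local rings exchanged by the involution. An invariant ideal of a block is either the whole block or is contained in its Jacobson radical.

\begin{proof}[Proof of Proposition~\ref{prop:Legendre}]
The nullity hypothesis says that $\Fitt_{n-1}(A)$ does not vanish at any $\omega^j$. Hence $\Omega$ is finite. Both sides of \eqref{item:Disc} are represented by self-conjugate units, so we must decide when a self-conjugate unit of $\Omega$ is a norm $u\ol u$.

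If $c=\ol c\in\Jac(\Omega)^i$ with $i\geq1$, then \eqref{eq:z} gives $1+c\equiv(1+zc)\ol{(1+zc)}$ modulo $\Jac(\Omega)^{2i}$. As $\Jac(\Omega)$ is nilpotent, a self-conjugate unit is a norm if and only if it is a norm in every block of $\Omega/\Jac(\Omega)$. This is automatic for a pair of exchanged fields, and for a finite field with nontrivial involution.

In a residue field with trivial involution we have $t=t^{-1}$ and $t\neq1$. So $t=-1$, the integer $d$ is even, and the field is $\F_p$ with $p$ odd. For $d$ even, the field $\Lambda/(p,t+1)$ is a quotient of $\Omega$ exactly when $A/(p,t+1)A\cong H_1(\Sigma_2(K);\F_p)$ has dimension $n$. In this field the norms are the squares, and the two sides of \eqref{item:Disc} become $(-1)^h2^{2h-n}D_p$ and $(-1)^{b_2^-(N)+g+(x\cdot x)/(2d)}$.
\end{proof}

\section{The intersection form of the exterior}\label{sec:Exterior}

In this section we compute the rank, cokernel, signatures and discriminant of the intersection form of a simple surface exterior.

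\begin{notation}\label{not:Surfaces}
Let $N,x,K,g$ and $n$ be as in Theorem~\ref{thm:Main}, and let $k\geq0$. Let $F\subset N_k$ be a simple genus $g$ surface with boundary $K$ representing $x\oplus0$. Its exterior $X_F$ has $\pi_1(X_F)\cong\Z_d$, generated by a meridian $t$. Let $G\subset D^4$ be a pushed-in Seifert surface with Seifert matrix $V$, and write $X_G$ and $X_K$ for the exteriors of $G$ and $K$. The closed surface $\wh F:=F\cup-G\subset N_k\cup-D^4$ has exterior
\[\wh X:=X_F\cup_{X_K}-X_G.\]
\end{notation}

We use the standard facts that $\pi_1(X_G)\cong\Z$ and that the equivariant intersection form of $X_G$ is represented by $W(t)$; see~\cite{Ko} and~\cite{CFT}. By van Kampen's theorem, $\pi_1(\wh X)\cong\Z_d$.

\subsection{Homology and signatures}

\begin{lemma}\label{lem:Homology}
For $X\in\{X_F,X_G,\wh X\}$, the complex $C_*(X;\Gamma)$ is chain equivalent to a free module concentrated in degree $2$. Its rank is $n+2k$, $2h$ and $n+2k+2h$ respectively.
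\end{lemma}
\begin{proof}
Let $\kappa$ be a residue field of $\Gamma$. The group $\pi_1(X)$ is cyclic and its generator acts on $\kappa$ by a scalar different from $1$. Hence the homology and cohomology of $X$ with coefficients in $\kappa$ vanish in degrees $0$ and $1$. Also $H^0(\partial X;\kappa)=0$, since $\partial X$ is connected and contains a meridian. By duality, $H_{4-i}(X;\kappa)\cong H^i(X,\partial X;\kappa)=0$ for $i=0,1$.

Thus $C_*(X;\Gamma)$ is equivalent to a finite free complex whose homology over every residue field lies in degree $2$. Such a complex is equivalent to a projective module in degree $2$. This module is stably free of rank $\chi(X)$, hence free. The listed numbers are the three Euler characteristics.
\end{proof}

Write $\lambda_F$, $\lambda_G$ and $\wh\lambda$ for the intersection forms on these three free $\Gamma$-modules. For any $\Gamma$-algebra $R$, Lemma~\ref{lem:Homology} gives $H_*(X;R)=H_*(X;\Gamma)\otimes_\Gamma R$. By duality, the exact sequence of the pair $(X,\partial X)$ becomes
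\begin{equation}\label{eq:Pair}
0\to H_2(\partial X;R)\to H_2(X;R)\to H_2(X;R)^*\to H_1(\partial X;R)\to0,
\end{equation}
where the middle map is the adjoint of the intersection form.

A circle bundle whose fibre maps to $t$ is $R$-acyclic, because $1-t$ is a unit. This has two consequences. First, $\wh\lambda$ is nonsingular. Second, for $X\in\{X_F,X_G\}$, the inclusion induces an isomorphism $H_*(X_K;R)\cong H_*(\partial X;R)$. Taking $X=X_G$ in \eqref{eq:Pair} shows that $H_1(X_K;R)\cong A\otimes_\Lambda R$.

\begin{proposition}\label{prop:Invariants}
For every $\Gamma$-algebra $R$, the adjoint of $\lambda_F\otimes R$ has cokernel $A\otimes_\Lambda R$. For $0<j<d$, evaluating $\lambda_F$ at $t=\omega^j$ gives a form on $\C^{n+2k}$ with nullity $\eta_K(\omega^j)$ and signature
\[s_j:=\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x+\sigma_K(\omega^j).\]
\end{proposition}
\begin{proof}
The cokernel, and hence the nullity, are given by \eqref{eq:Pair}. The signature of $\wh\lambda$ at $\omega^j$ is that of the corresponding eigenspace of the $d$-fold cover branched along $\wh F$. By Rohlin's formula~\cite{Roh} (see also~\cite[Lemma~3.8]{COP} and its proof),
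\begin{equation}\label{eq:Rohlin}
\operatorname{sign}\wh\lambda(\omega^j)=\sigma(N)-\frac{2j(d-j)}{d^2}\,x\cdot x.
\end{equation}
By Novikov additivity, the left-hand side equals $\operatorname{sign}\lambda_F(\omega^j)-\sigma_K(\omega^j)$.
\end{proof}

\subsection{The discriminant formula}

We first treat the closed surface, using Milnor's duality for Reidemeister torsion~\cite{Mil}. Write
\[\epsilon:=(-1)^{b_2^-(N)+g}\,t^{(d-1)(x\cdot x)/(2d)}\]
for the right-hand side of condition \eqref{item:Disc}.

\begin{lemma}\label{lem:ClosedDeterminant}
There is a unit $u\in\Gamma^\times$ such that $\det(\wh\lambda)=(-1)^{k+h}\epsilon\,u\ol u$.
\end{lemma}
\begin{proof}
We claim that $\det(\wh\lambda)=\pm t^iu\ol u$ for some $i$ and some $u\in\Gamma^\times$. A connected sum with a closed simply-connected $4$-manifold changes the determinant only by a sign. After summing with the $E_8$ manifold if necessary, and with copies of $S^2\times S^2$, the manifold $\wh X$ becomes smoothable~\cite[Section~8.6]{FQ}. To prove the claim, we may therefore assume that $\wh X$ is triangulated.

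All torsions are taken in $\Gamma^\times/\{\pm t^i\}$. Let $H$ be the module $H_2(\wh X;\Gamma)$, given a basis and placed in degree $2$. Choose a chain equivalence $a\colon H\to C_*(\wh X;\Gamma)$ inducing the identity on homology. The adjoint of $\wh\lambda$ is the composite of chain equivalences
\[H\xrightarrow{\ a\ }C_*(\wh X;\Gamma)\xrightarrow{\ \iota\ }C_*(\wh X,\partial\wh X;\Gamma)\xrightarrow{\operatorname{PD}^{-1}}C^{4-*}(\wh X;\Gamma)\xrightarrow{\ a^*\ }H^*.\]
Poincar\'e duality is a simple equivalence~\cite[Theorem~2.1]{Wall}, and $\tau(a^*)=\ol{\tau(a)}$ because the dimension is even. Thus $\det(\wh\lambda)=\tau(a)\ol{\tau(a)}\,\tau(\iota)$, where $\tau(\iota)=\tau(\partial\wh X)^{\pm1}$. Filter the circle bundle $\partial\wh X$ by the preimages of the skeleta of $\wh F$. Each cell contributes a shifted copy of the complex $\Gamma\xrightarrow{t-1}\Gamma$, so $\tau(\partial\wh X)=(t-1)^{\pm\chi(\wh F)}$. Since $\chi(\wh F)$ is even and $(t-1)^2=-t(t-1)\ol{(t-1)}$, the claim follows.

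It remains to identify the factor $\pm t^i$ for the original manifold $\wh X$. Its value at $\omega^j$ is real, since $\det\wh\lambda(\omega^j)$ is real, and so it equals the sign of this determinant. Write $x=dy$. By Lemma~\ref{lem:Homology} and \eqref{eq:Rohlin}, the number of negative eigenvalues of $\wh\lambda(\omega^j)$ is
\[b_2^-(N)+g+k+h+j(d-j)\,y\cdot y.\]
On the other hand, the value of $t^{d(d-1)(y\cdot y)/2}$ at $\omega^j$ is $(-1)^{j(d-1)y\cdot y}=(-1)^{j(d-j)y\cdot y}$. So $\pm t^i$ and $(-1)^{k+h}\epsilon$ agree at every $\omega^j$ with $0<j<d$, and hence agree in $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:DiscriminantFormula}
Suppose that $n=r_d(K)$. Then $\lambda_F\otimes\Omega$ is the orthogonal sum of a nonsingular form $U$ on $\Omega^{2k}$ and the zero form on $\Omega^n$, and
\[(-1)^k\det(U)\cdot\delta_d(K)=\epsilon\ \in\ \Omega^\times/\{u\ol u\mid u\in\Omega^\times\}.\]
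\end{proposition}
\begin{proof}
The first assertion follows from \eqref{eq:Omega}, Proposition~\ref{prop:Invariants} and Lemma~\ref{lem:Radical}. For the second, consider the Mayer-Vietoris sequence
\[H_2(X_K;\Omega)\to H_2(X_F;\Omega)\oplus H_2(X_G;\Omega)\xrightarrow{\ i\ }H_2(\wh X;\Omega)\to H_1(X_K;\Omega)\to0.\]
The map $i$ carries $\lambda_F\oplus-\lambda_G$ to $\wh\lambda$. By \eqref{eq:Pair}, the module $H_2(X_K;\Omega)$ maps isomorphically onto the radical of each summand. Hence the image of $i$ is an orthogonal sum $U\oplus(-W')\oplus Z$, where $Z\cong\Omega^n$ carries the zero form.

The nonsingular form $U\oplus(-W')$ splits off $H_2(\wh X;\Omega)$. Its orthogonal complement $U'$ is nonsingular and contains $Z$, and $U'/Z\cong H_1(X_K;\Omega)\cong\Omega^n$. So $U'$ is free, with a Gram matrix $\bsm0&C\\ \ol C^T&*\esm$ whose blocks have size $n$. Its determinant is $(-1)^n\det(C)\ol{\det(C)}$, and $\det(C)$ is a unit. Modulo norms of units we obtain
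\[\det(\wh\lambda)=\det(U)\cdot(-1)^{2h-n}\det(W')\cdot(-1)^n=(-1)^h\det(U)\,\delta_d(K).\]
Comparing with Lemma~\ref{lem:ClosedDeterminant} completes the proof.
\end{proof}

\begin{remark}\label{rem:Independence}
Neither $U$ nor $\epsilon$ involves the Seifert surface, so $\delta_d(K)$ does not depend on it. Here we use that some $F$ with $n=r_d(K)$ exists. This follows from Theorem~\ref{thm:Stable}, on taking $g=0$ and $N$ nonspin with $b_2(N)=r_d(K)$ and suitable Kirby-Siebenmann invariant.
\end{remark}

\section{A splitting theorem for singular forms}\label{sec:Splitting}

This section proves the algebraic result that allows us to destabilise. A \emph{hyperbolic pair} for a form $\lambda$ is a pair $(e,f)$ with $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$. A ring element is \emph{even} if it equals $\alpha+\ol\alpha$ for some $\alpha$. A complex form is \emph{indefinite} if $\lambda(v,v)$ takes both positive and negative values.

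\begin{theorem}\label{thm:Splitting}
Let $\lambda$ be a form on a free $\Lambda$-module $P$, and let $e_0,f_0\in P$. Let $J\subset\Gamma$ be the ideal generated by the $3\times3$ minors of a Gram matrix of $\lambda$. Assume the following.
\begin{enumerate}
\item[(a)] The pair $(e_0,f_0)$ is hyperbolic in $P/(t-1)P$, and $\lambda(e_0,e_0),\lambda(f_0,f_0)\in\Lambda$ are even.
\item[(b)] For every $d$th root of unity $\xi\neq1$, the form obtained by setting $t=\xi$ is indefinite. If the order of $\xi$ is a prime power, this form has rank at least $3$.
\item[(c)] There are two vectors in $P\otimes_\Lambda\Gamma$ whose Gram determinant is $-1$ modulo $J$.
\end{enumerate}
Then $P$ contains a hyperbolic pair that is congruent to $(e_0,f_0)$ modulo $(t-1)P$.
\end{theorem}

\begin{notation}
For a monic divisor $\phi$ of $t^d-1$, set $\Lambda_\phi:=\Lambda/(\phi)$ and $P_\phi:=P/\phi P$. Let $\Phi$ be the product of the $\Phi_m$ over those divisors $m>1$ of $d$ for which $\lambda$ has rank exactly $2$ at $t=\zeta_m$; possibly $\Phi=1$. By (b), no such $m$ is a prime power, so
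\[\Phi(1)=1.\]
In particular $\Lambda_\Phi$ is a quotient of $\Gamma$, and $\Lambda_{(t-1)\Phi}=\Z\times\Lambda_\Phi$.
\end{notation}

We will construct the pair first modulo $(t-1)\Phi$, then modulo $(t^2-1)\Phi$ if $d$ is even, and finally in $P$. To pass from one stage to the next, we lift the pair $p$-adically (Section~\ref{sub:Local}) and then approximate the lifts by a global pair (Section~\ref{sub:Global}). The factors $\Phi$ and $t+1$ are treated first because at these factors not every family of local pairs can be approximated.

\subsection{Local lifts}\label{sub:Local}

The first lemma is a version of Hensel's lemma.

\begin{lemma}\label{lem:Hensel}
Let $R$ be a $\Zp$-algebra that is finitely generated as a module, and let $(L,\lambda)$ be a form over $R$.
\begin{enumerate}
\item[(i)] Let $\mathfrak b\subset\Jac(R)$ be an invariant ideal. Suppose $e,f\in L$ satisfy $\lambda(e,f)\in1+\mathfrak b$, $\lambda(e,e)=\alpha+\ol\alpha$ and $\lambda(f,f)=\beta+\ol\beta$, with $\alpha,\beta\in\mathfrak b$. Then $(e,f)$ is congruent modulo $\mathfrak bL$ to a hyperbolic pair.
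\item[(ii)] Suppose that $z+\ol z=1$ for some $z\in R$, and that two vectors of $L$ have Gram determinant $-1$ modulo the $3\times3$ minors of $\lambda$. Then $L$ contains a hyperbolic pair.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), rescale $e$ by an element of $1+\mathfrak b$ so that $\lambda(e,f)=1$; the hypotheses are preserved. The ideal $\mathfrak b$ is $\Jac(R)$-adically complete, so the contraction $y\mapsto-\alpha-y\ol y\beta$ has a fixed point $y\in\mathfrak b$. The vector $e_1:=e+yf$ satisfies
\[\lambda(e_1,e_1)=(\alpha+y+y\ol y\beta)+\ol{(\alpha+y+y\ol y\beta)}=0\]
and $\lambda(e_1,f)\in1+\mathfrak b$. Rescale $e_1$ so that $\lambda(e_1,f)=1$. Then $(e_1,f-\beta e_1)$ is the required pair.

For (ii), every self-conjugate $c\in\Jac(R)$ equals $zc+\ol{zc}$. By (i), it therefore suffices to find a hyperbolic pair over each block of $R/\Jac(R)$. In such a block, the $3\times3$ minors generate either the unit ideal or zero. Accordingly, there is a nonsingular subform that either has rank at least $3$, or has rank $2$ and determinant $-1$. If the involution is trivial, the block is a finite field, of odd characteristic since $2z=1$, and such a form contains a hyperbolic plane. Otherwise the block is a finite field with nontrivial involution or a pair of exchanged fields. Nonsingular forms are then classified by their rank, and the same conclusion holds.
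\end{proof}

\begin{lemma}\label{lem:LocalLift}
In the setting of Theorem~\ref{thm:Splitting}, let $\phi=(t^c-1)\Phi$, where $c\in\{1,2\}$ divides $d$. Let $(e_1,f_1)$ be a hyperbolic pair in $P_\phi$ that agrees with $(e_0,f_0)$ modulo $t-1$. Then, for every prime $p$, it lifts to a hyperbolic pair in $P\otimes\Zp$.
\end{lemma}
\begin{proof}
Choose lifts $e,f\in P$ of $e_1,f_1$, and write $e=e_0+(1-t)v$. As $(1-t)\ol{(1-t)}=(1-t)+\ol{(1-t)}$, the difference $\lambda(e,e)-\lambda(e_0,e_0)$ is even. So $\lambda(e,e)$ is even, and likewise $\lambda(f,f)$ is even. Both lie in $(\phi)$.

It suffices to work in one block $R$ of $\Lambda\otimes\Zp$. If $\phi R=R$, there is no congruence to satisfy. In this case $1-t$ is a unit of $R$, and a hyperbolic pair exists by (c), \eqref{eq:z} and Lemma~\ref{lem:Hensel}(ii).

Otherwise $\mathfrak b:=\phi R$ lies in $\Jac(R)$. By Lemma~\ref{lem:Hensel}(i), we need only write $\lambda(e,e)=\alpha+\ol\alpha$ with $\alpha\in\mathfrak b$; the argument for $f$ is the same. If $2$ or $1-t$ is a unit of $R$, divide $\lambda(e,e)$ by this unit to obtain $\alpha$. If not, then $1-t\in\Jac(R)$. Since $\Phi(1)=1$, the element $\Phi$ is then a unit of $R$, and $\mathfrak b=(t^c-1)R$. Write $\lambda(e,e)=\alpha+\ol\alpha$ with $\alpha\in\Lambda$. The ring $\Lambda/(t^c-1)$ has trivial involution, so $2\alpha=0$ there. This ring is also torsion-free, so $\alpha\in(t^c-1)\Lambda$, as required.
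\end{proof}

\subsection{Approximation}\label{sub:Global}

A \emph{lattice} in a rational vector space is a finitely generated subgroup that spans it. For a finite set of primes $\Pi$, we write $L[1/\Pi]$ for the result of inverting these primes. A form over $\Q(\zeta_m)$ is \emph{totally indefinite} if it is indefinite under every embedding into $\C$. We use the following cases of the strong approximation theorem~\cite{Kne}; see also~\cite[Theorem~7.12]{PR} and~\cite[104:4]{OM}.

\begin{theorem}[Strong approximation]\label{thm:SA}
Let $\cV$ be a nondegenerate, totally indefinite form over $\Q(\zeta_m)$. If $m\geq3$, assume $\dim\cV\geq2$ and let $\mathcal G$ denote the special unitary group. If $m=2$, assume $\dim\cV\geq3$ and let $\mathcal G$ denote the kernel of the spinor norm on the special orthogonal group. For every lattice $L\subset\cV$ and every finite set of primes $\Pi$, the elements of $\mathcal G(\cV)$ that preserve $L[1/\Pi]$ are dense in $\prod_{p\in\Pi}\mathcal G(\cV\otimes\Q_p)$.
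\end{theorem}

\begin{lemma}\label{lem:Approximation}
Let $m\geq2$, let $\cV$ be a totally indefinite form over $\Q(\zeta_m)$ of rank at least $3$, and let $L\subset\cV$ be a lattice. Suppose that a hyperbolic pair $(e_p,f_p)$ in $\cV\otimes\Q_p$ is given for every prime $p$. Then for every sufficiently large finite set of primes $\Pi$, there are units $u_p\in\Zp^\times$ such that the family
\[(u_pe_p,u_p^{-1}f_p)_{p\in\Pi}\]
is a limit of hyperbolic pairs in $L[1/\Pi]$. If $m\geq3$, one can take $u_p=1$ for all $p$.
\end{lemma}
\begin{proof}
The statement does not depend on $L$, since any two lattices agree after inverting finitely many primes. Write $\cV$ as the sum of its radical and a nondegenerate form. Components in the radical do not affect whether a pair is hyperbolic, and they can be approximated because $\Z[1/\Pi]$ is dense in $\prod_{p\in\Pi}\Q_p$. So we may assume that $\cV$ is nondegenerate.

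The quadratic form $v\mapsto\lambda(v,v)$ over the real subfield of $\Q(\zeta_m)$ is isotropic at every place. By the Hasse-Minkowski theorem it is isotropic, so $\cV$ contains a hyperbolic pair $(e_*,f_*)$. Take $\Pi$ large enough that $e_*,f_*\in L[1/\Pi]$. By Witt's theorem, there are isometries $\gamma_p$ of $\cV\otimes\Q_p$ taking $(e_*,f_*)$ to $(e_p,f_p)$. The orthogonal complement of $e_*,f_*$ contains an anisotropic vector. Precomposing with the isometry that scales this vector by $\det(\gamma_p)^{-1}$ and fixes its orthogonal complement, we arrange that $\det(\gamma_p)=1$.

If $m\geq3$, approximate $(\gamma_p)_{p\in\Pi}$ by an isometry $\gamma$ as in Theorem~\ref{thm:SA}, and take the pair $(\gamma e_*,\gamma f_*)$.

Now let $m=2$. For a nonzero scalar $c$, let $D(c)$ be the isometry that sends $(e_*,f_*)$ to $(ce_*,c^{-1}f_*)$ and fixes their orthogonal complement. It has determinant $1$ and spinor norm $c$. Represent the spinor norm of $\gamma_p$ by $\theta_p\in\Q_p^\times$, and set
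\[a:=\prod_{p\in\Pi}p^{v_p(\theta_p)},\qquad u_p:=\theta_p/a\in\Zp^\times.\]
Then $\gamma_pD(u_p/a)$ has spinor norm $u_p^2$, which is trivial. Approximate these isometries by $\gamma$ as in Theorem~\ref{thm:SA}. The hyperbolic pair $(a\gamma e_*,a^{-1}\gamma f_*)$ lies in $L[1/\Pi]$ and approximates $(u_pe_p,u_p^{-1}f_p)$ for all $p\in\Pi$.
\end{proof}

In rank $2$ there is no orthogonal complement in which to correct determinants. The next lemma deals with this case.

\begin{lemma}\label{lem:Binary}
A form on $L=\Lambda_\Phi^2$ with Gram determinant $-1$ contains a hyperbolic pair.
\end{lemma}
\begin{proof}
The ring $\Lambda_\Phi\otimes\Q$ is a product of fields $\Q(\zeta_m)$ with $m\geq3$. Over each of these, a binary form of determinant $-1$ is hyperbolic. So $L\otimes\Q$ contains a hyperbolic pair $(e_*,f_*)$. By Lemma~\ref{lem:Hensel}(ii), each $L\otimes\Zp$ contains a hyperbolic pair $(e_p,f_p)$.

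For any of these pairs, let $c$ be the determinant of its coordinate matrix in the given basis of $L$. Comparing Gram determinants gives $c\ol c=1$; in particular, the pair is a basis. We claim that we can arrange $c=1$. It suffices to do so in each block $R$ of $\Lambda_\Phi\otimes\Q$ or $\Lambda_\Phi\otimes\Zp$. Exchanging the two vectors multiplies $c$ by $-1$, and replacing $(e,f)$ by $(ve,\ol v^{-1}f)$ multiplies it by $v/\ol v$. So we need a unit $v$ with $\ol v=\pm cv$. If $1-\ol c$ is a unit, take $v=1-\ol c$, for which $\ol v=-cv$. Otherwise the invariant ideal $(1-\ol c)$ lies in $\Jac(R)$. Then $v=z+\ol c\,\ol z$ is a unit by \eqref{eq:z}, and $\ol v=cv$. This proves the claim.

The isometry $\gamma_p$ of $L\otimes\Q_p$ taking $(e_*,f_*)$ to $(e_p,f_p)$ now has determinant $1$. Choose $\Pi$ to contain the prime divisors of $d$ and so that $e_*,f_*\in L[1/\Pi]$. Then $L[1/\Pi]$ is the direct sum of its cyclotomic components. Applying Theorem~\ref{thm:SA} to each component gives an isometry $\gamma$ of $L[1/\Pi]$ that is close to $\gamma_p$ for all $p\in\Pi$. As $L\otimes\Zp$ is open in $L\otimes\Q_p$, the pair $(\gamma e_*,\gamma f_*)$ lies in $L\otimes\Zp$ for every prime $p$. It therefore lies in $L$.
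\end{proof}

\subsection{Proof of the splitting theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Splitting}]
\emph{Step 1: a pair modulo $(t-1)\Phi$.}
The ring $\Lambda_\Phi$ embeds in a product of fields over which $\lambda$ has rank $2$. Hence $J$ maps to zero in $\Lambda_\Phi$. By (c), two vectors of $P_\Phi$ have Gram determinant $-1$. They span a free submodule, which contains a hyperbolic pair $(e',f')$ by Lemma~\ref{lem:Binary}. Thus
\[e_1:=(e_0,e'),\qquad f_1:=(f_0,f')\]
is a hyperbolic pair in $P_{(t-1)\Phi}=P_{t-1}\times P_\Phi$.

\smallskip
\emph{Step 2: for $d$ even, a pair modulo $(t^2-1)\Phi$.}
The integer $q:=\Phi(-1)$ is odd, since $\Phi(1)=1$. Set $L:=P_{t+1}$. As $P$ is free, there is a pullback square
\begin{equation}\label{eq:Pullback}
\begin{array}{ccc}
P_{(t^2-1)\Phi}&\longrightarrow&L\\
\big\downarrow&&\big\downarrow\\
P_{t-1}\times P_\Phi&\longrightarrow&L/2L\times L/qL,
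\end{array}
\end{equation}
in which the horizontal maps set $t=-1$.

By Lemma~\ref{lem:LocalLift}, the pair $(e_1,f_1)$ lifts to a hyperbolic pair in each $P\otimes\Zp$. By (b), Lemma~\ref{lem:Approximation} applies with $m=2$ to the images of these pairs in $L\otimes\Zp$. Take $\Pi$ to contain the prime divisors of $2q$, and let $u_p$ be the resulting units. Choose integers $a,a'$ with $a\equiv u_p$ and $a'\equiv u_p^{-1}$ modulo $2q^2\Zp$ for all $p\mid2q$. A sufficiently close approximation is then a hyperbolic pair $(e^-,f^-)$ that lies in $L$ and has the same image in $L/2qL$ as $(ae_1,a'f_1)$.

The integers $a,a'$ are odd, so $(e^-,f^-)$ agrees with $(e_0,f_0)$ in $L/2L$. To obtain agreement in $L/qL$, we modify $(e',f')$. In $\Lambda_\Phi$, the element $\vartheta:=t-t^{-1}=-\ol\vartheta$ is a unit multiple of $t+1$, so $q=\vartheta\rho$ for some $\rho$. Hence $q^2=-\vartheta^2\rho\ol\rho$. As $q^2$ divides $aa'-1$, we can write $aa'-1=\beta\vartheta^2$ with $\beta=\ol\beta\in\Lambda_\Phi$. Set
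\[e'':=ae'+\vartheta f',\qquad f'':=\beta\vartheta e'+a'f'.\]
These vectors are isotropic because $\vartheta+\ol\vartheta=0$, and $\lambda(e'',f'')=aa'-\beta\vartheta^2=1$. They have the same image in $L/qL$ as $(ae',a'f')$. By \eqref{eq:Pullback}, the pairs $((e_0,e''),(f_0,f''))$ and $(e^-,f^-)$ therefore glue to a hyperbolic pair in $P_{(t^2-1)\Phi}$.

\smallskip
\emph{Step 3: a pair in $P$.}
Set $\phi:=(t-1)\Phi$ if $d$ is odd and $\phi:=(t^2-1)\Phi$ if $d$ is even. We have found a hyperbolic pair $(e_2,f_2)$ in $P_\phi$ that agrees with $(e_0,f_0)$ modulo $t-1$. By Lemma~\ref{lem:LocalLift}, it lifts to hyperbolic pairs $(e_p,f_p)$ in $P\otimes\Zp$. There is an orthogonal decomposition
\[P\otimes\Q=(P_\phi\otimes\Q)\oplus\bigoplus_m(P_{\Phi_m}\otimes\Q),\]
where $m$ runs over the divisors of $d$ with $\Phi_m\nmid\phi$. It already holds over $\Z[1/\Pi]$ if $\Pi$ contains the prime divisors of $d$. Each such $m$ is at least $3$, and each $P_{\Phi_m}\otimes\Q$ is totally indefinite of rank at least $3$.

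For large $\Pi$, Lemma~\ref{lem:Approximation} gives hyperbolic pairs in $P_{\Phi_m}[1/\Pi]$ approximating the corresponding components of $(e_p,f_p)_{p\in\Pi}$. Together with $(e_2,f_2)$, they form a hyperbolic pair $(e,f)$ in $P[1/\Pi]$ that is as close as we like to $(e_p,f_p)$ for all $p\in\Pi$. As $P\otimes\Zp$ is open in $P\otimes\Q_p$, we can arrange that $e,f\in P$. The image of $(e,f)$ in $P_\phi$ is $(e_2,f_2)$, so $(e,f)$ is congruent to $(e_0,f_0)$ modulo $(t-1)P$.
\end{proof}

\section{Proof of the main theorem}\label{sec:ProofMain}

We need three results from $4$-manifold topology. The first is the stable existence theorem of Conway, Orson and Pencovitch.

\begin{theorem}[{\cite[Theorem~1.10]{COP}}]\label{thm:Stable}
The knot $K$ bounds a genus $g$ surface representing $x\oplus0$ in $N_k$, for some $k\geq0$, if and only if condition \eqref{item:Arf} of Theorem~\ref{thm:Main} holds. In that case the surface can be chosen to be simple.
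\end{theorem}

The second is a consequence of Freedman's disc embedding theorem. We state it for finite fundamental groups, which are good. The usual hypothesis on self-intersection numbers is automatic, because our manifolds are oriented.

\begin{theorem}[{\cite{FQ}, \cite[Theorem~2.3]{PRT}}]\label{thm:Hyperbolic}
Let $X$ be a $4$-manifold with finite fundamental group, and let $e,f\in\pi_2(X)$ be a hyperbolic pair for the equivariant intersection form. Then $X\cong X'\#(S^2\times S^2)$, by a homeomorphism taking $e$ and $f$ to the classes of the two factors.
\end{theorem}

The third is Freedman's classification~\cite{Fre},~\cite[Chapter~10]{FQ}. Given two simply-connected $4$-manifolds with boundary $S^3$ and equal Kirby-Siebenmann invariants, every isometry of their intersection forms is induced by a homeomorphism that is the identity on $S^3$.

\begin{proposition}\label{prop:Destabilise}
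Let $F\subset N_k$ be as in Notation~\ref{not:Surfaces}, with $k\geq1$. If conditions \eqref{item:Sign}--\eqref{item:Disc} of Theorem~\ref{thm:Main} hold, then $K$ bounds a simple genus $g$ surface in $N_{k-1}$ representing $x\oplus0$.
\end{proposition}
\begin{proof}
Choose a surjection from a free $\Lambda$-module $P$ onto $\pi_2(X_F)=H_2(X_F;\Lambda)$, and let $\lambda$ be the pullback of the equivariant intersection form. As $\Gamma$ is flat over $\Lambda$ and $H_2(X_F;\Gamma)$ is free, $\lambda\otimes\Gamma$ is the orthogonal sum of $\lambda_F$ and a zero form. We verify the hypotheses of Theorem~\ref{thm:Splitting}.

For (a), let $a,b\in H_2(N_k)$ be the standard hyperbolic pair of the last $S^2\times S^2$ summand. These classes have zero intersection number with $F$, so they come from $H_2(X_F)$. The Hurewicz map $\pi_2(X_F)\to H_2(X_F)$ is onto because $H_2(\Z_d)=0$. Hence $a,b$ lift to $e_0,f_0\in P$. Setting $t=1$ in $\lambda$ recovers the ordinary intersection numbers, so $(e_0,f_0)$ is hyperbolic modulo $t-1$. Represent $e_0$ by an immersed sphere with self-intersection $\mu\in\Lambda$ and normal Euler number $\nu\in\Z$. Then $\lambda(e_0,e_0)=\mu+\ol\mu+\nu$ by~\cite[Theorem~5.2]{Wall}. Setting $t=1$ shows that $\nu$ is even. So $\lambda(e_0,e_0)$ is even, and the same argument applies to $f_0$.

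For (b), Proposition~\ref{prop:Invariants} shows that at $t=\omega^j$ the form has signature $s_j$ and rank $n+2k-\eta_K(\omega^j)$. By \eqref{item:Sign}, the rank is at least $|s_j|+2$, so the form is indefinite. If $\omega^j$ has prime power order, then $\Delta_K(\omega^j)\neq0$, and the rank is $n+2k\geq3$.

For (c), the form $\lambda_F$ presents $A\otimes\Gamma$ with $n+2k$ generators, so $J=\Fitt_{n+2k-3}(A)\Gamma$. By \eqref{item:Gen}, we have $n+2k-3\geq r_d(K)$ unless $k=1$ and $n=r_d(K)$. Outside this case $J=\Gamma$, and there is nothing to check. If $k=1$ and $n=r_d(K)$, then $\Gamma/J=\Omega$ by \eqref{eq:Omega}. Proposition~\ref{prop:DiscriminantFormula} and condition \eqref{item:Disc} show that $\lambda_F\otimes\Omega$ contains a form on $\Omega^2$ with determinant $-u\ol u$, for some $u\in\Omega^\times$. Rescaling a basis vector by $u^{-1}$ and lifting to $\Gamma$ gives (c).

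Theorem~\ref{thm:Splitting} now provides a hyperbolic pair in $P$ congruent to $(e_0,f_0)$ modulo $(t-1)P$. Its image in $\pi_2(X_F)$ is a hyperbolic pair that maps to $(a,b)$ in $H_2(N_k)$. By Theorem~\ref{thm:Hyperbolic}, the interior of $X_F$ contains a punctured $S^2\times S^2$ that carries $a$ and $b$. Replace it by a $4$-ball. This produces a simply-connected $4$-manifold $N'$ containing $F$, with $N_k\cong N'\#(S^2\times S^2)$ and $\pi_1(N'\setminus F)\cong\Z_d$.

The intersection form of $N'$ is identified with $\langle a,b\rangle^\perp=H_2(N_{k-1})$, and under this identification $[F]=x\oplus0$. Also $\ks(N')=\ks(N_k)=\ks(N_{k-1})$. By Freedman's classification, the identification is induced by a homeomorphism $N'\to N_{k-1}$ that is the identity on $S^3$. The image of $F$ is the required surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $K$ bounds a simple genus $g$ surface $F\subset N$ representing $x$. Theorem~\ref{thm:Stable} gives \eqref{item:Arf}. For the other conditions, apply Section~\ref{sec:Exterior} with $k=0$. By Proposition~\ref{prop:Invariants}, there is a form on $\C^n$ with signature $s_j$ and nullity $\eta_K(\omega^j)$, which gives \eqref{item:Sign}. The same proposition shows that $A\otimes_\Lambda\Gamma$ is generated by $n$ elements over $\Gamma$. Now $A$ is a module over $\Lambda/(\Delta_K)$, in which $1-t$ is already a unit. So $A\otimes_\Lambda\Gamma=A$, and the same elements generate it over $\Lambda$. This gives \eqref{item:Gen}. Finally, if $n=r_d(K)$, then the form $U$ of Proposition~\ref{prop:DiscriminantFormula} is defined on the zero module, and so $\delta_d(K)=\epsilon$. This is \eqref{item:Disc}.

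Conversely, suppose that \eqref{item:Arf}--\eqref{item:Disc} hold. By Theorem~\ref{thm:Stable}, the knot $K$ bounds a simple genus $g$ surface representing $x\oplus0$ in some $N_k$. Applying Proposition~\ref{prop:Destabilise} $k$ times yields a simple genus $g$ surface in $N$ that has boundary $K$ and represents $x$.
\end{proof}

\begin{thebibliography}{MMP24}

\bibitem[CFT18]{CFT} A.~Conway, S.~Friedl and E.~Toffoli, \emph{The Blanchfield pairing of colored links}, Indiana Univ. Math. J. \textbf{67} (2018).

\bibitem[CG26]{CG} A.~Conway and D.~Galvin, \emph{Non-smoothable surfaces in the $4$-sphere}, arXiv:2603.22202.

\bibitem[COP25]{COP} A.~Conway, P.~Orson and M.~Pencovitch, \emph{Simply slicing knots}, arXiv:2507.00431.

\bibitem[CPP22]{CPP} A.~Conway, L.~Piccirillo and M.~Powell, \emph{$4$-manifolds with boundary and fundamental group $\Z$}, arXiv:2205.12774.

\bibitem[FL24]{FL} P.~Feller and L.~Lewark, \emph{Balanced algebraic unknotting, linking forms and surfaces in three- and four-space}, J. Differential Geom. \textbf{127} (2024).

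\bibitem[Fre82]{Fre} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Gil81]{Gil} P.~Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981).

\bibitem[HK93]{HK} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993).

\bibitem[Kne66]{Kne} M.~Kneser, \emph{Strong approximation}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966.

\bibitem[Ko89]{Ko} K.~H. Ko, \emph{A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989).

\bibitem[Lan90]{Lang} S.~Lang, \emph{Cyclotomic fields I and II}, Springer, 1990.

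\bibitem[LW90]{LW90} R.~Lee and D.~Wilczy\'nski, \emph{Locally flat $2$-spheres in simply connected $4$-manifolds}, Comment. Math. Helv. \textbf{65} (1990).

\bibitem[LW93]{LW93} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat $2$-spheres}, $K$-Theory \textbf{7} (1993).

\bibitem[LW97]{LW97} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat surfaces of minimum genus}, Amer. J. Math. \textbf{119} (1997).

\bibitem[Lic85]{Lic} W.~B.~R. Lickorish, \emph{The unknotting number of a classical knot}, Contemp. Math. \textbf{44} (1985).

\bibitem[MMP24]{MMP} C.~Manolescu, M.~Marengon and L.~Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, Math. Ann. \textbf{390} (2024).

\bibitem[Mil62]{Mil} J.~Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. \textbf{76} (1962).

\bibitem[Nik80]{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980).

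\bibitem[O'M63]{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Pen26]{Pen} M.~Pencovitch, \emph{Simple slice surfaces}, arXiv:2609.22924.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PRT20]{PRT} M.~Powell, A.~Ray and P.~Teichner, \emph{The $4$-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

\bibitem[Roh71]{Roh} V.~A. Rohlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971).

\bibitem[Wal70]{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem[Was97]{Was} L.~Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
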